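\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[A short proof of rigidity for weakly convex domains]{A short proof of scalar curvature rigidity for $3$-dimensional weakly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko and Yao proved that a metric of nonnegative scalar curvature on a weakly convex domain in $\R^3$ is flat if the boundary is mean convex and satisfies $H^2g\ge H_0^2g_{Eucl}$. Their theorem covers smooth domains and, under angle conditions, generalized prisms and domains with a conical point. We give a short proof of all three cases. It uses one quaternion-valued harmonic spinor, obtained from the Helmholtz decomposition and the Fredholm alternative. The only boundary value problem whose theory we need is the scalar Dirichlet problem. Edges and conical points are both treated by mollifying the domain and truncating the Gauss map. The angle condition at the conical point turns out to be unnecessary.
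\end{abstract}

\maketitle

\section{Introduction}

Nonnegative scalar curvature in a domain limits how strongly its boundary can bend. For convex polyhedra this is the content of Gromov's dihedral rigidity conjecture \cite{Gro14}: a metric with $R_g\ge0$, mean convex faces and dihedral angles at most the Euclidean ones is flat. Li \cite{Li} treated cones and prisms with capillary surfaces. Wang--Xie--Yu \cite{WXY21,WXY26} approached the general case by index theory on polyhedral manifolds. Brendle \cite{Bre} and Brendle--Wang \cite{BW} solved the Dirac equation on smooth approximating domains under additional angle assumptions, and Bi \cite{Bi} recently removed those assumptions.

For curved boundaries, we refer to Gromov \cite{Gro21}, Lott \cite{Lott} and Chai--Wang \cite{CW1,CW2}. Ko--Yao \cite{KY} proved rigidity of weakly convex domains in $\R^3$ under a scale invariant boundary condition, an equivalent form of which appears in \cite{WXY21}. Their method is based on capillary minimal surfaces; see \cite{KY2} for dimension four. The purpose of this paper is to give a short proof of their theorem.

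We identify the manifold with its Euclidean model. Thus $M\subset\R^3$ is a compact convex set with nonempty interior, and $g$ is the restriction of a smooth metric defined near $M$. The mean curvatures of $\partial M$ for $g$ and $g_{Eucl}$ are $H$ and $H_0$, with $H_0=2$ for the unit ball.

\begin{thm}[Main Theorem, cf.\ \cite{KY}]\label{main}
Let $\partial M$ be of one of the following types:
\begin{enumerate}
\item $\partial M$ is smooth;
\item (generalized prism) $\partial M=\Sigma_1\cup\Sigma\cup\Sigma_2$, where $\Sigma_1,\Sigma_2$ are disjoint compact smooth domains in parallel planes, $\Sigma$ is a compact smooth surface meeting them in $\partial\Sigma=\partial\Sigma_1\cup\partial\Sigma_2$, and along $\partial\Sigma$ the dihedral angles of $g$ are at most those of $g_{Eucl}$;
\item (conical point) $\partial M\setminus\{p\}$ is smooth for some $p\in\partial M$.
\end{enumerate}
Suppose that $R_g\ge0$ in $M$, and that on the smooth pieces of the boundary
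\begin{equation}\label{hyp}
H\ge0,\qquad H^2g\ge H_0^2\,g_{Eucl}\quad\text{on }T(\partial M).
\end{equation}
Then $g$ is Euclidean: $g=F^*g_{Eucl}$ for a smooth map $F:M\to\R^3$.
\end{thm}

\begin{rem}
In case (3), Ko and Yao also assume a comparison of angles in the tangent cone at $p$. We need no hypothesis at $p$. In case (2), $\Sigma$ is allowed to be tangent to the planes. In every case $F$ is an isometry onto a convex body; see Appendix \ref{app}.
\end{rem}

Under weak convexity, one cannot conclude that this body is a rescaling of the model.

\begin{ex}
Let $M$ be a smooth convex body whose part in $\{|z|\le1\}$ is a vertical cylinder. Put $g=dx^2+dy^2+w(z)^2dz^2$, where $w\ge1$, $w\not\equiv1$, and $w=1$ for $|z|\ge\frac12$. Then $g$ is flat, $H=H_0$, and \eqref{hyp} holds. The maximum of the mean curvature is unchanged and the volume is larger, so $(M,g)$ is not similar to $(M,g_{Eucl})$.
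\end{ex}

The closest earlier arguments are those of Brendle, Yao and Bi. The shortest proof of case (1) that we know is Yao's \cite{Yao}, who observed that it follows from \cite[Section 2]{Bre} and who also treated corners with matching angles. The shortest treatment of unequal angles that we know is Bi's \cite{Bi}, for polytopes. We keep the outline of these papers. The boundary condition, the boundary estimate and the passage to a limit over smooth domains are due to Brendle. Lemma \ref{gauss} is Yao's. A bounded error along edges, and a contraction of a hemisphere with a logarithmic cutoff at vertices, both appear in \cite{Bi}.

Our contribution is to replace the two technical parts of that method.

The first is the existence of the spinor. In \cite[Propositions 2.14 and 2.15]{Bre} it requires the Lopatinsky--Shapiro condition, H\"ormander's Fredholm and regularity theory for elliptic boundary problems, a computation of the Euclidean cokernel, and a deformation of the metric and of the boundary condition. We instead multiply by an explicit unit quaternion, which turns the problem into the div--curl system up to a term of order zero. The Fredholm alternative for a compact operator then suffices. This step is special to dimension three. It is an elementary form of the relation between twisted Dirac operators and the de Rham operator which underlies the index computations in \cite{Lott,WXY21}.

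The second is the rounding of the corners. In \cite{Bre,BW,Yao,Bi} one chooses a particular rounding and computes its second fundamental form and the derivative of an interpolated normal. We truncate the Gauss map by a formula whose derivative is controlled by convexity alone. Ordinary mollification and dominated convergence then take the place of those computations.

\subsection{Sketch of the Proof}
Condition \eqref{hyp} implies that the Euclidean Gauss map $n$ satisfies $\|dn\|_{\tr}\le H$. Given a smooth convex domain $\Omega$ and an outward pointing map $N:\partial\Omega\to S^2$, we find a nonzero function $\psi:\Omega\to\HH$ with
\[
\int_\Omega|\nabla\psi|^2\le\frac12\int_{\partial\Omega}\big(\|dN\|_{\tr}-H\big)|\psi|^2,
\]
where $\nabla$ is the spin connection. In the smooth case we take $N=n$. Then $\psi$ is parallel, so $g$ is flat.

In the other two cases it is enough to make $(\|dN\|_{\tr}-H)_+$ small in $L^2$ on a mollified domain. We obtain $N$ by pushing $n$ into a spherical cap of variable radius $b$. At a conical point, $b$ is a logarithmic cutoff. At an edge, $b$ is the $g$-angle through which the normal has turned away from the planar face, plus a multiple of the distance to that face.

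\subsection{Organization}
Section 2 sets up spinors and the div--curl operator. Section 3 contains the boundary estimates. In Section 4 we construct the spinor and derive a criterion for flatness, which we verify in Section 5. Appendix \ref{app}, which is not needed for Theorem \ref{main}, shows that $F$ is an embedding.

\section{Preliminaries}

We assume that $M$ contains the ball $B_r$ centered at the origin. Throughout, $\Omega$ is a compact convex domain with smooth boundary such that $B_{r/2}\subset\Omega\subset M$. Its outward unit normals for $g_{Eucl}$ and $g$ are $n$ and $\nu$, and $H$ is its mean curvature for $g$. We use the same letters at the \emph{regular points} of $\partial M$, that is, away from $\partial\Sigma$ or $p$. Brackets $\langle\cdot,\cdot\rangle$ and angles $\angle$ are Euclidean, while integrals, $\nabla$, $\dive$ and $\curl$ refer to $g$.

The gauge functions of convex bodies between $B_{r/2}$ and $M$ are uniformly Lipschitz and uniformly comparable to $|x|$. Hence the \emph{radial map} between two such bodies, which is linear on each ray and takes boundary to boundary, is bi-Lipschitz with a uniform constant.

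For $N:\partial\Omega\to S^2$, let $\|dN\|_{\tr}$ be the sum of the singular values of $dN:(T\partial\Omega,g)\to\R^3$. This is a norm, and $\|\theta\otimes y\|_{\tr}=|\theta|_g|y|$ for a map of rank one.

\begin{defn}
A Lipschitz map $N:\partial\Omega\to S^2$ is \emph{admissible} if $\langle N(x),x\rangle>0$ for all $x$. Its \emph{defect} is
\[
\mathcal E(\Omega,N)=\big\|(\|dN\|_{\tr}-H)_+\big\|_{L^2(\partial\Omega)}.
\]
\end{defn}

By convexity, the Gauss map $n$ is admissible.

\subsection{Spinors as quaternions}
Identify $\R^3$ with the imaginary quaternions, with basis $\ii_1,\ii_2,\ii_3$, so that $yy'=-\langle y,y'\rangle+y\times y'$. Left and right multiplication by $y\in\R^3$ are skew-symmetric on $\HH=\R^4$. Regard $g$ as a positive matrix, and take the orthonormal frame $e_k=g^{-1/2}\partial_k$. A tangent vector $v$ has components $\hat v=g^{1/2}v\in\R^3$ in this frame. In particular,
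\begin{equation}\label{mu}
\hat\nu=\mu(n),\quad\text{where }\mu(y)=\frac{g^{-1/2}y}{|g^{-1/2}y|},\qquad\text{and so}\quad\langle\hat\nu,n\rangle>0.
\end{equation}

A spinor is a function $\psi$ with values in $\HH$. The spin connection and the Dirac operator are
\[
\nabla_v\psi=d\psi(v)+\frac14\sum_{k,l}g(\nabla_ve_k,e_l)\,\ii_k\ii_l\,\psi,\qquad D\psi=\sum_k\ii_k\nabla_{e_k}\psi.
\]
The connection is metric, commutes with right multiplication by constants, and satisfies $\nabla_v(\hat Y\psi)=\widehat{\nabla_vY}\psi+\hat Y\nabla_v\psi$. The Lichnerowicz formula states that $D^2=\nabla^*\nabla+\frac14R_g$; see \cite[Chapter II, \S4 and Theorem 8.8]{LM}. For smooth $\psi$, integration by parts gives
\begin{equation}\label{lich}
\int_\Omega\Big(|\nabla\psi|^2+\frac{R_g}4|\psi|^2-|D\psi|^2\Big)=\int_{\partial\Omega}\langle\hat\nu D\psi+\nabla_\nu\psi,\psi\rangle.
\end{equation}

\subsection{The div--curl operator}
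Write a function $q:\Omega\to\HH$ as $q=f+\hat Y$, with $f$ real and $Y$ a vector field. Set
\[
\mathcal V=\{q\in W^{1,2}(\Omega;\HH): Y\text{ is a multiple of }\nu\text{ on }\partial\Omega\},\qquad
Tq=-\dive Y+\widehat{\nabla f}+\widehat{\curl Y}.
\]
Smooth elements are dense in the Hilbert space $\mathcal V$. Indeed, if $\nu$ is extended smoothly to $\Omega$, then $Y-g(Y,\nu)\nu\in W^{1,2}_0$, and we approximate this field, $g(Y,\nu)$ and $f$ separately.

The next lemma is the Helmholtz decomposition. We recall the classical proof (cf.\ \cite[Chapter I, \S3]{GR}).

\begin{lem}\label{helm}
The operator $T:\mathcal V\to L^2(\Omega;\HH)$ is onto.
\end{lem}

\begin{proof}
Let $h+\hat Z\in L^2$. By orthogonal projection, $Z=\nabla f+X$, where $f\in W^{1,2}$ and $X$ is orthogonal to all gradients. This says that the $2$-form $\sigma=\iota_X\mathrm{vol}_g$, extended by zero, is weakly closed on $\R^3$. Its Euclidean Newtonian potential is closed and lies in $W^{2,2}_{loc}$ \cite[Theorem 9.9]{GT}. The Euclidean codifferential of the potential is therefore a $1$-form $\alpha\in W^{1,2}_{loc}$ with $d\alpha=\sigma$.

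For a large ball $B_R$, the shell $B_R\setminus\Omega$ is simply connected, so $\alpha=d\chi$ there with $\chi\in W^{2,2}$. Extend $\chi$ to $W^{2,2}(B_R)$. The vector field $Y_0$ that is $g$-dual to $\alpha-d\chi$ lies in $W_0^{1,2}(\Omega)$, and $\curl Y_0=X$. Finally, the Dirichlet problem $\Delta_gu=-h-\dive Y_0$ has a solution $u\in W^{2,2}\cap W^{1,2}_0$ \cite[Theorems 8.3 and 8.12]{GT}. The field $Y=Y_0+\nabla u$ is normal on $\partial\Omega$, and $T(f+\hat Y)=h+\hat Z$.
\end{proof}

\section{Pointwise comparison and the boundary term}

We begin with two bounds for the derivative of a normal. The first is the only place where \eqref{hyp} enters the proof.

\begin{lem}[cf.\ \cite{Yao}]\label{gauss}
At regular points of $\partial M$ we have $\|dn\|_{\tr}\le H$.
\end{lem}

\begin{proof}
Write $dn=\sum_i\kappa_i\,\theta_i\otimes t_i$, where $\kappa_1,\kappa_2\ge0$ are the Euclidean principal curvatures, $t_1,t_2$ are orthonormal principal directions and $\theta_i=\langle t_i,\cdot\rangle$. If $H_0=0$, then $dn=0$ and $H\ge0$. Otherwise \eqref{hyp} gives $|v|\le(H/H_0)|v|_g$ on $T(\partial M)$. Hence $|\theta_i|_g\le H/H_0$ and $\|dn\|_{\tr}\le(\kappa_1+\kappa_2)H/H_0=H$.
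\end{proof}

\begin{lem}\label{convex}
There is a constant $C$, independent of $\Omega$, such that $\|d\hat\nu\|_{\tr}\le H+C$ on $\partial\Omega$. In particular, $H\ge-C$.
\end{lem}

\begin{proof}
Take a defining function $u$ whose Euclidean gradient on $\partial\Omega$ is $n$. The second fundamental form for $g$ is the restriction of $(\partial_i\partial_ju-\Gamma_{ij}^k\partial_ku)/|du|_g$, and $\partial_i\partial_ju$ is nonnegative on tangent vectors. So the principal curvatures for $g$ are bounded below uniformly, and their absolute values have sum at most $H+C$. It remains to note that $|d\hat\nu(v)-\widehat{\nabla_v\nu}|\le C|v|_g$, because the frame $e_k$ is fixed and smooth.
\end{proof}

The following is the quaternionic form of \cite[Proposition 2.9]{Bre}.

\begin{lem}\label{bdry}
Let $N:\partial\Omega\to S^2$ and $\psi:\Omega\to\HH$ be smooth, with $\hat\nu\psi=\psi N$ on $\partial\Omega$. Then
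\begin{equation}\label{energy}
\int_\Omega|\nabla\psi|^2\le\int_\Omega|D\psi|^2+\frac12\int_{\partial\Omega}\big(\|dN\|_{\tr}-H\big)|\psi|^2.
\end{equation}
\end{lem}

\begin{proof}
At a boundary point, choose a $g$-orthonormal tangent basis $\tau_1,\tau_2$ with $\sum_i|dN(\tau_i)|=\|dN\|_{\tr}$. Put $\xi=\sum_i\hat\tau_i\nabla_{\tau_i}\psi$, so that $\hat\nu D\psi+\nabla_\nu\psi=\hat\nu\xi$. Differentiate $\hat\nu\psi=\psi N$ along $\tau_i$, multiply on the left by $\hat\tau_i$, and sum. Since the second fundamental form is symmetric, $\sum_i\hat\tau_i\widehat{\nabla_{\tau_i}\nu}=-H$, and we get
\[
-H\psi-\hat\nu\xi=\xi N+\sum_i\hat\tau_i\,\psi\,dN(\tau_i).
\]
Moreover, $\langle\xi N,\psi\rangle=-\langle\xi,\psi N\rangle=-\langle\xi,\hat\nu\psi\rangle=\langle\hat\nu\xi,\psi\rangle$. Taking the inner product with $\psi$ therefore gives
\[
2\langle\hat\nu\xi,\psi\rangle=-H|\psi|^2-\sum_i\langle\hat\tau_i\,\psi\,dN(\tau_i),\psi\rangle\le\big(\|dN\|_{\tr}-H\big)|\psi|^2.
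\]
Now use \eqref{lich} and $R_g\ge0$.
\end{proof}

\section{Rigidity}

\subsection{Non-trivial harmonic spinor}

\begin{prop}\label{exist}
Let $N:\partial\Omega\to S^2$ be smooth and admissible. There is a nonzero $\psi\in W^{1,2}(\Omega;\HH)$ such that $D\psi=0$ in $\Omega$, $\hat\nu\psi=\psi N$ on $\partial\Omega$, and
\begin{equation}\label{key}
\int_\Omega|\nabla\psi|^2\le\frac12\int_{\partial\Omega}\big(\|dN\|_{\tr}-H\big)|\psi|^2.
\end{equation}
\end{prop}

\begin{proof}
We have $\hat\nu+n\ne0$ by \eqref{mu}, and $n+N\ne0$ because both maps are admissible. On $\partial\Omega$ define
\[
\phi=\frac{(\hat\nu+n)(n+N)}{|\hat\nu+n|\,|n+N|}\in S^3.
\]
Unit vectors $y,y'\in\R^3$ satisfy $y(y+y')=(y+y')y'$. Using this twice, we find $\hat\nu\phi=\phi N$. A smooth map from a surface to $S^3$ omits a point, whose complement is diffeomorphic to $\R^3$. Hence $\phi$ extends to a smooth map $\Omega\to S^3$.

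We look for $\psi=q\phi$ with $q=f+\hat Y\in\mathcal V$. On $\partial\Omega$ such a $q$ commutes with $\hat\nu$, so $\psi$ satisfies the boundary condition. Since $\sum_k\ii_k\widehat{\nabla_{e_k}Y}=-\dive Y+\widehat{\curl Y}$, the product rule gives
\[
D(q\phi)=(Tq+Kq)\phi,\qquad\text{where }Kq=\sum_k\ii_k\,q\,(\nabla_{e_k}\phi)\phi^{-1}.
\]
The operator $K:\mathcal V\to L^2$ is compact by Rellich's theorem. By Lemma \ref{helm}, $T$ has a bounded right inverse $S$, and clearly $T1=0$.

If $(I+KS)\zeta=0$ for some $\zeta\ne0$, take $q=S\zeta$. If not, the Fredholm alternative provides $\zeta$ with $(I+KS)\zeta=-K1$, and we take $q=1+S\zeta$. In both cases $Tq+Kq=0$. Also $q\neq0$, since either $Tq=\zeta\ne0$ or $q=1$. Finally, \eqref{energy} holds for $q\phi$ because smooth elements are dense in $\mathcal V$. This is \eqref{key}.
\end{proof}

\subsection{A criterion for flatness}

\begin{prop}\label{crit}
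Suppose that for all large $j$ there are smooth convex domains $\Omega_j$ with $(1-\frac1j)M\subset\Omega_j\subset M$ and admissible maps $N_j$, and that $\mathcal E_j=\mathcal E(\Omega_j,N_j)\to0$. Then $g=F^*g_{Eucl}$ for a smooth map $F:M\to\R^3$.
\end{prop}

\begin{proof}
We may assume that $N_j$ is smooth, by approximating it uniformly and in $W^{1,2}$. Let $B=B_{r/4}$. The Poincar\'e inequality and the trace embedding $W^{1,2}\to L^4$ on a ball, transferred by the radial maps, give
\begin{equation}\label{trace}
\|u\|_{L^2(\Omega_j)}^2+\|u\|^2_{L^4(\partial\Omega_j)}\le C\big(\|du\|^2_{L^2(\Omega_j)}+\|u\|^2_{L^2(B)}\big)
\end{equation}
with $C$ independent of $j$. Take $\psi_j$ from Proposition \ref{exist}, normalized by $\|\nabla\psi_j\|^2_{L^2(\Omega_j)}+\|\psi_j\|^2_{L^2(B)}=1$. This is possible by \eqref{trace} with $u=|\psi_j|$, since $|du|_g\le|\nabla\psi_j|$. By \eqref{key}, H\"older's inequality and \eqref{trace},
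\[
\|\nabla\psi_j\|_{L^2(\Omega_j)}^2\le\tfrac12\mathcal E_j\|\psi_j\|^2_{L^4(\partial\Omega_j)}\le C\mathcal E_j\to0.
\]
The $W^{1,2}(\Omega_j)$ norms of $\psi_j$ are bounded by \eqref{trace}. So a subsequence converges in the interior of $M$, weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$, to some $\psi$ with $\nabla\psi=0$ and $\|\psi\|_{L^2(B)}=1$. The equation $\nabla\psi=0$ shows that $|\psi|$ is a positive constant and that all derivatives of $\psi$ are bounded. Thus $\psi$ is smooth up to $\partial M$.

The $\R^3$-valued $1$-form $\vartheta(v)=\psi^{-1}\hat v\psi$ is parallel, as one sees by differentiating $\hat v\psi=\psi\,\vartheta(v)$. Hence it is closed, and $\vartheta=dF$ on the convex set $M$. We conclude that $|dF(v)|=|\hat v|=|v|_g$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Smooth domains}

\begin{proof}[Proof of the Main Theorem: case (1)]
Lemma \ref{gauss} gives $\mathcal E(M,n)=0$. Apply Proposition \ref{crit} with $\Omega_j=M$ and $N_j=n$.
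\end{proof}

\subsection{Mollification and truncation}
The other two cases use the same approximating domains. Let $\gamma$ be the gauge function of $M$, let $\gamma_\eps$ be its convolution with a standard radial mollifier of width $\eps$, and set $M_\eps=\{\gamma_\eps\le1\}$. The function $\gamma_\eps$ is smooth and convex, and $\gamma\le\gamma_\eps\le\gamma+C\eps$. So for small $\eps$ the domain $M_\eps$ is smooth and convex, and $(1-C\eps)M\subset M_\eps\subset M$.

We write $\nu_\eps$ and $H_\eps$ for the normal and mean curvature of $\partial M_\eps$ in $g$, and reserve $n,\nu,H$ for $\partial M$. We transfer sets and functions from $\partial M$ to $\partial M_\eps$ by the radial map. This preserves the condition $\langle N,x\rangle>0$ and changes Lipschitz constants by a bounded factor. Near a regular point $\gamma$ is smooth, so $\partial M_\eps\to\partial M$ smoothly there, as radial graphs. Near an interior point of a planar face $\gamma$ is linear, so $\partial M_\eps=\partial M$ there for small $\eps$.

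Next we define the truncation. For $a,y\in S^2$ with $y\ne-a$, and $b\ge0$, let $P_a(y,b)$ be the point on the shortest arc from $a$ to $y$ whose distance from $a$ is $\min\{\angle(y,a),b\}$. This is a locally Lipschitz function of $(y,b)$. We have $P_a(y,0)=a$, and $P_a(y,b)=y$ when $b\ge\angle(y,a)$. An open hemisphere that contains $a$ and $y$ also contains $P_a(y,b)$.

\begin{lem}\label{trunc}
On a Riemannian surface, let $N$ be a map to $S^2$ and $b$ a nonnegative function, both locally Lipschitz. Suppose that $\angle(N,a)\le\rho_0$ for a constant $\rho_0\in[\frac\pi2,\pi)$. Then $N'=P_a(N,b)$ satisfies, almost everywhere,
\[
\|dN'\|_{\tr}\le|db|+\frac{\|dN\|_{\tr}}{\sin\rho_0}.
\]
\end{lem}

\begin{proof}
Let $\rho=\angle(N,a)$. On $\{b\ge\rho\}$ we have $N'=N$, and hence $dN'=dN$ almost everywhere. On the open set $\{b<\rho\}$ write
\[
N=\cos\rho\;a+\sin\rho\;\omega,\qquad N'=\cos b\;a+\sin b\;\omega,
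\]
with $\omega$ a unit vector orthogonal to $a$. Then $\|dN'\|_{\tr}\le|db|+\sin b\,\|d\omega\|_{\tr}$. The component of $dN$ orthogonal to $a$ and $\omega$ is $\sin\rho\,d\omega$, so $\sin\rho\,\|d\omega\|_{\tr}\le\|dN\|_{\tr}$. Finally, $\sin b\le\sin\rho/\sin\rho_0$. This is clear if $\rho\le\frac\pi2$, and otherwise the right-hand side is at least $1$.
\end{proof}

\subsection{Generalized prisms}

\begin{proof}[Proof of the Main Theorem: case (2)]
For $i=1,2$, let $a_i$ be the Euclidean outward unit normal of $\Sigma_i$, and let $s_i$ be the intrinsic Euclidean distance to $\Sigma_i$ in $\partial M$. On $\Sigma$, consider the Lipschitz functions
\[
\rho_i=\angle(n,a_i),\qquad\beta_i=\angle(\hat\nu,\mu(a_i)),
\]
formed with the normals of $\Sigma$. Along $\partial\Sigma_i$ the dihedral angles of $g_{Eucl}$ and $g$ are $\pi-\rho_i$ and $\pi-\beta_i$, so $\rho_i\le\beta_i$ there. A path in $\partial M$ from $\Sigma$ to $\Sigma_i$ meets $\partial\Sigma_i$. Hence, for a large constant $L$,
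\begin{equation}\label{angle}
\rho_i<\beta_i+Ls_i\quad\text{on }\Sigma\setminus\partial\Sigma_i.
\end{equation}
Increase $L$ so that the sets $U_i=\{Ls_i\le2\pi\}$ are disjoint and $\langle a_i,x\rangle>0$ on $U_i$.

Extend $n|_\Sigma$ to a Lipschitz map $\tilde n:\partial M\to S^2$ with $\langle\tilde n,x\rangle>0$. To do so, take any Lipschitz extension with values in $\R^3$, interpolate it with $x$ by a cutoff that equals $1$ on $\Sigma$ and is supported close to $\Sigma$, and normalize. On the compact set $U_i$ we have $\tilde n\ne-a_i$, so $\angle(\tilde n,a_i)\le\rho_0$ for some $\rho_0\in[\frac\pi2,\pi)$. On $\partial M_\eps$ define
\[
b_i=\angle(\hat\nu_\eps,\mu(a_i))+Ls_i,\qquad
N_\eps=\begin{cases}P_{a_i}(\tilde n,b_i)&\text{on }U_i,\\ \tilde n&\text{off }U_1\cup U_2.\end{cases}
\]
The two formulas agree where $\pi\le Ls_i\le2\pi$. So $N_\eps$ is Lipschitz, and it is admissible by the hemisphere property of $P_{a_i}$.

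The angle is the distance function of $S^2$, so Lemma \ref{convex} gives $|db_i|_g\le\|d\hat\nu_\eps\|_{\tr}+C\le H_\eps+C'$ almost everywhere. Using Lemma \ref{trunc} on $U_i$, and the lower bound for $H_\eps$ elsewhere, we see that $\|dN_\eps\|_{\tr}-H_\eps$ is bounded above independently of $\eps$.

Now fix a regular point of $\partial M$, and let $\eps$ be small. If the point lies in $\Sigma_i$, then $b_i=0$ near it, so $N_\eps=a_i=n$ there. If it lies in $\Sigma$, then $b_i>\rho_i$ near it by \eqref{angle}, so again $N_\eps=n$ there. Thus
\[
\|dN_\eps\|_{\tr}-H_\eps\to\|dn\|_{\tr}-H\le0
\]
at every regular point, by Lemma \ref{gauss}. Dominated convergence gives $\mathcal E(M_\eps,N_\eps)\to0$, and Proposition \ref{crit} applies.
\end{proof}

\subsection{Conical domains}

\begin{proof}[Proof of the Main Theorem: case (3)]
Let $a=p/|p|$ and $U=\{x\in\partial M:0<|x-p|<r\}$. Since $B_r\subset M$, we have $|p|\ge r$ and $\langle n(x),x\rangle\ge r$. Therefore $\langle a,x\rangle>0$ and $\langle n,a\rangle>0$ on $U$. For $0<\delta<\min\{r,\frac12\}$, define on $\partial M$
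\[
b=\pi\min\Big\{1,\Big(\frac{\log(|x-p|/\delta^2)}{|\log\delta|}\Big)_+\Big\}.
\]
Then $b=0$ for $|x-p|\le\delta^2$, and $b=\pi$ for $|x-p|\ge\delta$. As $\partial M$ is bi-Lipschitz to a round sphere, $\int_{\partial M}|db|_g^2\le C/|\log\delta|$.

Set $N=P_a(n,b)$ on $U$, $N(p)=a$, and $N=n$ elsewhere. This map is constant near $p$ and equals $n$ for $|x-p|\ge\delta$. So it is Lipschitz, and $\langle N,x\rangle>0$. Lemma \ref{trunc} with $\rho_0=\frac\pi2$ and Lemma \ref{gauss} give $\|dN\|_{\tr}-H\le|db|_g$ almost everywhere on $\partial M$.

Keep $\delta$ fixed and transfer $N$ to $\partial M_\eps$. There $\|dN\|_{\tr}-H_\eps$ is bounded above independently of $\eps$, by Lemma \ref{convex}. It converges almost everywhere to the same expression on $\partial M$. By dominated convergence,
\[
\limsup_{\eps\to0}\mathcal E(M_\eps,N)\le\|db\|_{L^2(\partial M)}\le C|\log\delta|^{-1/2}.
\]
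Choose $\delta_j\to0$, then choose $\eps_j$ sufficiently small, and apply Proposition \ref{crit}.
\end{proof}

\appendix
\section{The developing map}\label{app}

\begin{prop}
The map $F$ constructed above is an isometry from $(M,g)$ onto a convex body in $\R^3$, and $dF(\nu)=n$ at regular points of $\partial M$.
\end{prop}

\begin{proof}
In all three cases $N_j\to n$ at regular points. This remains true if the smoothing in Proposition \ref{crit} moves $N_j$ by at most $1/j$. The radial maps $\Phi_j:M\to\Omega_j$ are uniformly bi-Lipschitz and tend to the identity. So $\psi_j\circ\Phi_j\to\psi$ weakly in $W^{1,2}(M)$, and the traces converge in $L^2(\partial M)$. The boundary condition passes to the limit and gives $\hat\nu\psi=\psi n$, that is, $dF(\nu)=n$.

Let $\Lambda_x$ be the Euclidean transpose of the invertible map $dF_x$. At a regular point, $\langle\Lambda_xn,v\rangle=\langle dF(\nu),dF(v)\rangle=g(\nu,v)$, so $\Lambda_xn=n/|g^{-1/2}n|$. Consider the normal cone
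\[
\mathcal N_x=\{a\in\R^3:\langle a,x'-x\rangle\le0\text{ for all }x'\in M\}.
\]
It is $\{0\}$ at interior points. At a boundary point it is generated by the subdifferential of $\gamma$, which is the convex hull of the limits of gradients of $\gamma$ along sequences avoiding any given null set \cite[Proposition 2.2.7 and Theorem 2.5.1]{Cla}. Thus $\mathcal N_x$ is the convex cone generated by the limits of $n$ at regular points tending to $x$. By continuity, $\Lambda_x$ multiplies each generator by a positive number. Hence $\Lambda_x\mathcal N_x=\mathcal N_x$ for all $x\in M$.

Take $y\in\partial M$ and $0\ne a\in\mathcal N_y$, and let $x$ maximize $u=\langle F,a\rangle$ on $M$. The Euclidean gradient $\Lambda_xa$ of $u$ lies in $\mathcal N_x$, so $a\in\mathcal N_x$. Then $a\in\mathcal N_w$, and hence $\Lambda_wa\in\mathcal N_w$, for every $w$ on the segment from $x$ to $y$. At inner points of the segment $\mathcal N_w$ is orthogonal to it, so $u(y)=u(x)$. This shows that $F(\partial M)\subset\partial M'$, where $M'$ is the convex hull of $F(M)$.

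Consequently $F$ is a proper local diffeomorphism from the interior of $M$ to the interior of $M'$. It is then a covering of a simply connected set, and so an isometry between the interiors. Passing to metric completions finishes the proof.
\end{proof}

\begin{rem}
If $\partial M$ is smooth with positive Euclidean Gauss curvature, then $M'$ is a rescaled translate of $M$. Indeed, differentiating $dF(\nu)=n$ gives $H=\sum_i\kappa_i\langle t_i,dF^{-1}t_i\rangle$ in the notation of Lemma \ref{gauss}, while \eqref{hyp} gives $|dF^{-1}t_i|\le H/H_0$. So $dF=(H_0/H)\,dx$ on $T(\partial M)$, and taking the exterior derivative shows that $H_0/H$ is constant.
\end{rem}

\end{document}
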